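\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\re}{Re}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\sst}{\mathrm{ss}}
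\newcommand{\bs}{\boldsymbol}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\setA}{\mathbb{A}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\wY}{\widetilde{\mathfrak{Y}}}
\newcommand{\uQ}{\underline{Q}}

\title[Dimensional reduction with stability]{Dimensional reduction with stability in cohomological Donaldson--Thomas theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

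\begin{abstract}
Kinjo's dimensional reduction theorem computes the cohomology of the Donaldson--Thomas perverse sheaf on the $-1$-shifted cotangent stack of a quasi-smooth stack. The moduli spaces of Donaldson--Thomas theory are only the semistable loci of such stacks, and these are usually not unions of fibres. We extend the theorem to semistable loci, for base stacks which are exhausted by quotient stacks. The compactly supported Donaldson--Thomas cohomology of the semistable locus is the subgroup of the compactly supported cohomology of the base on which the destabilizing constant term maps vanish.

For the canonical bundle of an arbitrary smooth projective surface, we continue this description to a resolution with integer coefficients. Its terms are ordinary cohomology groups of stacks of sheaves on the surface, and its differential is dual to the Hall product of Kapranov--Vasserot.
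\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

Let $\bs{\fY}$ be a quasi-smooth derived Artin stack, and let $\pi\colon \wY\to\fY$ be the classical truncation of the projection $\bfT^*[-1]\bs{\fY}\to\bs{\fY}$. The stack $\wY$ carries the Donaldson--Thomas (DT) perverse sheaf $\varphi$ of \cite{BBBBJ, BBDJS}. Globalizing a theorem of Davison \cite{Dav}, Kinjo \cite[Theorem 4.14]{Kin1} constructed the dimensional reduction isomorphism
\begin{align}\label{eq:intro}
\pi_!\varphi\cong\setQ_{\fY}[\vdim\bs{\fY}].
\end{align}
Khan--Kinjo--Park--Safronov \cite{KKPS} have extended it to relative cotangent stacks, with coefficients in a sheaf on the base. There are also versions for deformed potentials \cite{DP} and for loop stacks \cite{Kin2}.

The isomorphism \eqref{eq:intro} computes the cohomology of $\varphi$ on unions of fibres of $\pi$. The spaces from which DT invariants are extracted are rarely of this form. In the main example, $\fY$ is the stack of coherent sheaves on a surface $S$, and $\wY$ is the stack of compactly supported sheaves on $X=\Tot_S(\omega_S)$. A semistable sheaf on $X$ may have an unstable direct image on $S$, as on the monopole branch of Vafa--Witten theory. Accordingly, the result for semistable sheaves in \cite[Corollary 5.3]{Kin1} assumes that $\omega_S$ is trivial.

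Several results compare a stack with its semistable locus. Halpern-Leistner \cite{HL2} proved Kirwan surjectivity for the Borel--Moore homology of $\fY$ under a sign condition on the weights of the obstruction spaces. Toda \cite{Tod} proved a window theorem for the DT categories of $\wY$. Descombes \cite{Des} related the DT cohomology of a stack to that of its Harder--Narasimhan strata by an identity in a Grothendieck group. For the cohomology groups themselves there are results for quivers \cite{FR}, quivers with potentials \cite{DM}, and symplectic surfaces \cite{DHKSV}. Our aim is to describe the DT cohomology of a semistable locus in $\wY$ in terms of $\bs{\fY}$ alone, assuming neither a sign condition, nor a symplectic structure, nor a good moduli space.

\subsection{Dimensional reduction with stability}

A \emph{type} $\alpha$ is a union of components of the correspondence of graded and filtered points of $\bs{\fY}$:
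\[
\bs{\fY}_\alpha\xleftarrow{\ \gr\ }\bs{\fF}_\alpha\xrightarrow{\ \ev\ }\bs{\fY}.
\]
The map $\gr$ is quasi-smooth, say of relative virtual dimension $e_\alpha$. If $\ev$ is proper, then pulling back along $\ev$ and integrating along $\gr$ defines the \emph{constant term map}
\[
\ct_\alpha\colon \mH^*_c(\fY)\to \mH_c^{*-2e_\alpha}(\fY_\alpha).
\]
It is the transpose of Hall induction on Borel--Moore homology, and involves no vanishing cycles.

A \emph{stability datum} is an ordered family $A$ of types for which the points of $\wY$ have Harder--Narasimhan filtrations (Definition \ref{dfn:datum}). The semistable locus $\wY^{\sst}$ consists of the points of $\wY$ with no filtration of a type in $A$. Gieseker stability and geometric invariant theory give examples. We call $\bs{\fY}$ \emph{admissible} if it is quasi-smooth and each of its quasi-compact open substacks is the quotient of a quasi-affine derived scheme by a reductive group.

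\begin{thm*}[Theorem \ref{thm:main}]
Let $A$ be a stability datum on an admissible stack $\bs{\fY}$, and let $R\subset\setQ$ be a subring in which the weights of the types in $A$ are invertible. Let $\cK$ be a constructible complex of $R$-modules, pulled back along a morphism $\fY\to\fB$ which contracts these types. Then the following sequence is exact for every $i$:
\begin{multline*}
0\to \mH^{i}_c(\wY^{\sst};\varphi\otimes\cK)\to \mH_c^{i+\vdim\bs{\fY}}(\fY;\cK)\\
\xrightarrow{(\ct_\alpha)}\bigoplus_{\alpha\in A}\mH_c^{i+\vdim\bs{\fY}-2e_\alpha}(\fY_\alpha;\cK).
\end{multline*}
\end{thm*}

The conditions on $R$ and $\cK$ always hold for $R=\cK=\setQ$. If $A$ is empty, then $\cK$ is arbitrary and we recover \eqref{eq:intro}. The Harder--Narasimhan property and the conditions on $R$ and $\cK$ cannot be dropped (Remark \ref{rem:sharp}). Admissibility is a restriction of our method, and we do not prove the theorem without it.

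\subsection{Local surfaces}

For sheaves on a surface we prove more. No prime has to be inverted, and the sequence continues to a resolution. Write $\fM_S(P)$ for the stack of coherent sheaves on $S$ with Hilbert polynomial $P$, and $\fM_X^{\sst}(P)$ for the stack of Gieseker semistable sheaves on $X$.

\begin{thm*}[Theorem \ref{thm:surface}]
Let $S$ be any polarized smooth projective surface, and let $P$ be the Hilbert polynomial of any nonzero sheaf. There is an exact sequence
\[
0\to \mH^*_c(\fM^{\sst}_X(P);\varphi_{\setZ})\to \mH^*_c(\fM_S(P);\setZ)\to C^1\to C^2\to\cdots,
\]
where
\[
C^k=\bigoplus_{Q_1<\dots<Q_k}\mH^*_c\bigl(\fM_S(Q_1)\times\fM_S(Q_2-Q_1)\times\dots\times\fM_S(P-Q_k);\setZ\bigr).
\]
The $Q_i$ run through the explicit set \eqref{eq:A} of destabilizing polynomials, and the differential is the alternating sum of the constant term maps.
\end{thm*}

In particular, the rational DT cohomology of $\fM_X^{\sst}(P)$ is an explicit quotient of the cohomological Hall algebra of Kapranov--Vasserot \cite{KV} (Corollary \ref{cor:KV}). The resolution categorifies, for local surfaces, the inversion of the Harder--Narasimhan recursion found by Zagier \cite{Zag} for curves and by Reineke \cite{Rei} for quivers.

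The proofs use \eqref{eq:intro} and the hyperbolic localization theorem of Kinjo--Park--Safronov \cite{KPS} and Descombes \cite{Des}, together with two further ingredients. The first identifies $\ct_\alpha$ with a restriction map for $\varphi$. A lift of virtual pullbacks to DT sheaves was announced by Khan--Kinjo \cite{KK}, and the two- and three-dimensional Hall products of $2$-Calabi--Yau categories are compared in \cite[Theorem 2.18]{DHKSV}. We give a direct proof of the integral statement that we need. The second ingredient is the vanishing of a connecting map, in the spirit of Atiyah--Bott \cite{AB}. In place of an Euler class we use the norm map of Tate cohomology for the circle \cite{GM}, which works over $\setZ$ and on nontrivial gerbes.

\subsection{Plan of the paper}

Section \ref{sec:prelim} collects what we use about vanishing cycles and filtered points. Section \ref{sec:ct} describes the constant term maps in terms of $\varphi$. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:app} treats local surfaces and GIT quotients. Appendix \ref{app} contains two auxiliary lemmas.

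\textbf{Notation and convention}.
\begin{itemize}
\item Stacks are $1$-Artin and locally of finite presentation over $\setC$. Points are $\setC$-points. Bold letters denote derived objects, and the same letters in plain type denote their truncations. We write $\bs{Z}(s)$ for the derived zero locus of $s$.
\item For a quasi-smooth $\bs{\fY}$ we put $\wY=t_0(\bfT^*[-1]\bs{\fY})$. Its fibre over $y$ is $\mH^{-1}(\LL_{\bs{\fY}}|_y)$. On any such stack, $\varphi$ denotes the DT sheaf for the canonical symplectic form and orientation, as in \cite{Kin1}.
\item $R$ is a subring of $\setQ$. Sheaves, including $\varphi$, are sheaves of $R$-modules for the analytic topology, and all functors are derived. For a closed subset $i\colon Z\hookrightarrow U$ we put $\Gamma_Z=i_*i^!$.
\item Coefficient complexes are bounded on quasi-compact open substacks. The group $\mH^*_c$ of a stack is the colimit over its quasi-compact open substacks. Virtual dimensions and shifts are locally constant functions.
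\end{itemize}

\section{Vanishing cycles and filtered points}\label{sec:prelim}

\subsection{Dimensional reduction}

For a regular function $g$ on a smooth variety, let $\Phi_g$ be the restriction of $\Gamma_{\{\re g\le 0\}}R$ to $g^{-1}(0)$, extended by zero. This is the vanishing cycle complex, and it is supported on the critical locus. The next lemma is the Verdier dual of Davison's local theorem \cite[Theorem A.1]{Dav}. We include the proof because of the coefficients.

\begin{lem}\label{lem:local}
Let $U$ be smooth, let $s\colon U\to\setC^r$ have zero locus $Z$, and let $\pi\colon U\times\setC^r\to U$ be the projection. Put $g(x,\xi)=\langle\xi,s(x)\rangle$. Then the natural maps
\[
\Gamma_ZR_U=\pi_*\Gamma_{\pi^{-1}(Z)}R\to\pi_*\Gamma_{\{\re g\le0\}}R\to\pi_*\Phi_g
\]
are isomorphisms.
\end{lem}

\begin{proof}
The set $\{\re g>0\}$ is a bundle of open half-spaces over $U\setminus Z$, so the first map is invertible. The complexes $\Gamma_{\{\re g\le0\}}R$ and $\Phi_g$ are conic, so their direct images are their restrictions to the zero section \cite[Proposition 3.7.5]{KS}. These agree, since $g$ vanishes on the zero section.
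\end{proof}

We use the following two facts. They rest on statements about d-critical structures and orientations, and so hold for any coefficients.
\begin{itemize}
\item[(V1)] If $\bs{Y}\to\bs{\fY}$ is a smooth morphism from a derived scheme, then $\widetilde{Y}=Y\times_{\fY}\wY$, and its DT sheaf is a shift of the pullback of $\varphi$ \cite[\S4.2--4.3]{Kin1}.
\item[(V2)] If $\bs{Y}=\bs{Z}(s)$ in the situation of Lemma \ref{lem:local}, with $U\subset\setA^n$ affine open, then $\varphi\cong\Phi_g[n+r]$ \cite[Lemmas 2.7 and 2.19]{Kin1}.
\end{itemize}
By Lemma \ref{lem:local} and the self-duality of $\varphi$, the complex $\pi_!\varphi[-\vdim\bs{\fY}]$ is a local system of free $R$-modules of rank one. Its monodromy is trivial by \eqref{eq:intro}. Thus Kinjo's theorem holds over $R$, and for each $\bs{\fY}$ we fix an isomorphism
\begin{align}\label{eq:dimred}
\pi_!\varphi\cong R_{\fY}[\vdim\bs{\fY}].
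\end{align}

\subsection{Graded and filtered points}\label{ssec:filt}

Let $\bs{\fY}$ be admissible and put $\Theta=[\setA^1/\Gm]$. Following \cite{HL1}, consider
\[
\Grad(\bs{\fY})=\Map(B\Gm,\bs{\fY})\xleftarrow{\ \gr\ }\Filt(\bs{\fY})=\Map(\Theta,\bs{\fY})\xrightarrow{\ \ev\ }\bs{\fY}.
\]
Write $\sigma$ for the natural section of $\gr$, and put $\tau=\ev\circ\sigma$. For a quasi-compact open substack $[\bs{M}/G]$, this correspondence is the disjoint union of the diagrams
\begin{align}\label{eq:quot}
[\bs{M}^\lambda/L_\lambda]\leftarrow[\bs{M}^{\lambda,+}/P_\lambda]\to[\bs{M}/G]
\end{align}
over the conjugacy classes of cocharacters $\lambda$ of $G$ \cite[\S1.4]{HL1}. Here $\bs{M}^\lambda$ is the fixed locus, $\bs{M}^{\lambda,+}$ is the attractor, which is affine over $\bs{M}^\lambda$, and $L_\lambda\subset P_\lambda$ are the Levi and parabolic subgroups.

A \emph{type} $\alpha$ is an open and closed substack $\bs{\fY}_\alpha\subset\Grad(\bs{\fY})$. We put $\bs{\fF}_\alpha=\gr^{-1}(\bs{\fY}_\alpha)$, and use the following terms.
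\begin{itemize}
\item The type is \emph{proper} if $\ev\colon\fF_\alpha\to\fY$ is proper.
\item Its \emph{weights} are the nonzero weights of $\Gm$ on $\mH^*(\TT_{\bs{\fY}}|_{\tau(z)})$, for $z\in\fY_\alpha$.
\item A morphism $p\colon\fY\to\fB$ to an Artin stack \emph{contracts} $\alpha$ if the composite $\Theta\times\fF_\alpha\to\fY\to\fB$ factors through the projection to $\fF_\alpha$. This is automatic if $\fB$ is an algebraic space. It implies $p\circ\ev\cong p\circ\tau\circ\gr$.
\end{itemize}

A point $f\in\fF_\alpha$ induces a filtration of $\TT=\TT_{\bs{\fY}}|_{\ev(f)}$, whose graded pieces are the weight spaces at $\gr(f)$. The tangent complexes of $\bs{\fF}_\alpha$, of $\gr$ and of $\bs{\fY}_\alpha$ are $\TT^{\ge0}$, $\TT^{>0}$ and $\TT^0$. Hence all three are quasi-smooth, and $\bs{\fY}_\alpha$ is admissible by \eqref{eq:quot}. Put
\[
e_\alpha=\vdim(\gr),\qquad d_\alpha=2e_\alpha+\vdim\bs{\fY}_\alpha-\vdim\bs{\fY}.
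\]

A lift to $\wY$ of a morphism $B\Gm\to\fY$ is an invariant element of $\mH^{-1}(\LL_{\bs{\fY}})$. So the part of $\Grad(\wY)$ over $\fY_\alpha$ is $\wY_\alpha=t_0(\bfT^*[-1]\bs{\fY}_\alpha)$. The same holds for the derived stacks, and the tautological $1$-forms correspond. Let $\fN_\alpha$ be the part of $\Filt(\wY)$ over $\fF_\alpha$. We get a correspondence
\[
\wY_\alpha\xleftarrow{\ \gr\ }\fN_\alpha\xrightarrow{\ \ev\ }\wY,
\]
and we call the points of $\ev^{-1}(x)$ the \emph{filtrations of $x$ of type $\alpha$}.

Since $\pi$ is affine, $\fN_\alpha$ is a closed substack of $\fF_\alpha\times_{\fY}\wY$. The lifts of $f\colon\Theta\to\fY$ form the space $\mH^{-1}(\Theta,f^*\LL_{\bs{\fY}})$, and the cone of $R\Gamma(\Theta,f^*\LL_{\bs{\fY}})\to\LL_{\bs{\fY}}|_{\ev(f)}$ is $(\TT^{>0})^\vee=\LL_{\gr}|_f$. As $\mH^{-2}(\LL_{\gr}|_f)=0$, we find on points
\begin{align}\label{eq:N}
\fN_\alpha=\bigl\{(f,\xi)\ \big|\ \xi\in\ker\bigl(\mH^{-1}(\LL_{\bs{\fY}}|_{\ev(f)})\to\mH^{-1}(\LL_{\gr}|_f)\bigr)\bigr\}.
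\end{align}

\subsection{Hyperbolic localization}

\begin{thm}[{\cite[Theorem B]{KPS}, \cite[Theorem 1.2]{Des}}]\label{thm:hyp}
There is a rank one local system $\cL$ on $\fY_\alpha$ and an isomorphism on $\wY_\alpha$
\[
\gr_!\ev^*\varphi\cong\varphi\otimes\pi^*\cL[-d_\alpha].
\]
\end{thm}

\begin{proof}
We explain how this form follows from the cited theorems. For an oriented $-1$-shifted symplectic stack which is quasi-separated with affine stabilizers, they identify $\gr_!\ev^*\varphi$ with a shift of the DT sheaf of $\Grad$, taken for the restricted symplectic form and an induced orientation. The shift is minus the rank of the positive part of the tangent complex, which here is $-d_\alpha$. The induced and canonical orientations differ by a $\setZ/2$-torsor on the cone $\wY_\alpha$, and such a torsor comes from $\fY_\alpha$. This gives $\cL$.

The cited theorems are stated over $\setQ$. Their isomorphism is glued from local isomorphisms on critical charts. Each of these is composed of Thom isomorphisms, an identification of orientation torsors, and the exchange map between vanishing cycles and hyperbolic localization. All of them are defined over $\setZ$. The exchange map is invertible over $\setZ$, since it is invertible modulo every prime $\ell$ by \cite[Theorem 3.3]{Ric}. Finally, $\varphi\otimes^L\mathbb{F}_\ell$ is perverse for every $\ell$, so the morphisms from a perverse sheaf to $\varphi$ form a torsion-free group. Hence the gluing conditions over $\setZ$ follow from those over $\setQ$.
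\end{proof}

\section{Dimensional reduction for constant terms}\label{sec:ct}

\subsection{Virtual traces}

A quasi-smooth morphism $q\colon\bs{\fF}\to\bs{\fY}_1$ of finite type and relative virtual dimension $e$ has a virtual pullback $q^*\omega_{\fY_1}[2e]\to\omega_{\fF}$, constructed by deformation to the normal bundle \cite{Kha}. It is compatible with composition and base change. For smooth $q$ it is Poincar\'e duality, and for the inclusion of a derived zero locus it is the cup product with the pulled back Thom class. By duality and adjunction it gives the \emph{virtual trace}
\[
\tr_q\colon q_!R_{\fF}[2e]\to R_{\fY_1}.
\]

Let $f\colon\bs{\fF}\to\bs{\fY}_2$ be a second morphism, and assume that $\bs{\fY}_1$ and $\bs{\fY}_2$ are quasi-smooth. Let $\fN\subset\fF\times_{\fY_2}\wY_2$ be the closed locus of pairs $(x,\xi)$ such that $\xi$ maps to zero in $\mH^{-1}(\LL_q|_x)$, and let $\pi_{\fN}\colon\fN\to\fF$ be the projection. By \eqref{eq:dimred} and base change, restriction to $\fN$ gives a map
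\[
\res\colon R_{\fF}\to\pi_{\fN!}(\varphi|_{\fN})[-\vdim\bs{\fY}_2].
\]

\begin{prop}\label{prop:factor}
Assume that $\bs{\fY}_1$, $\bs{\fF}$ and $\bs{\fY}_2$ are quotients of quasi-affine derived schemes by linear algebraic groups. Then $\tr_q$ factors through $q_!(\res)[2e]$.
\end{prop}

\begin{proof}
We may assume that the three stacks are connected. By adjunction and duality, we have to show that the virtual pullback $q^*\omega_{\fY_1}[2e]\to\omega_{\fF}$ factors through the Verdier dual of $\res$. This is the vanishing of one morphism between bounded constructible complexes on $\fF$.

Let $h\colon F\to\fF$ be a composite of fibre bundles with $n$-connected fibres. For a bounded complex $C$, the cone of $C\to h_*h^*C$ lies in degrees which tend to infinity with $n$. So for large $n$ the vanishing can be checked on $F$. The fibres of $\mH^{-1}(\LL)$ do not change under smooth morphisms from schemes, so $\fN$ pulls back to the corresponding locus $N$. By (V1) and Lemma \ref{lem:approx} we may therefore assume that
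\[
\bs{Y}_i=\bs{Z}(s_i)\subset U_i,\qquad \bs{F}=\bs{Z}(s_1,t)\subset V,\qquad s_2=B_1s_1+Bt.
\]
Here $V$ is smooth over $U_1\times U_2$, the maps $s_i\colon U_i\to\setC^{r_i}$ and $t\colon V\to\setC^r$ are regular, and $B_1$ and $B$ are matrices of functions on $V$.

On the trivial bundles over $V$ of ranks $r_1$, $r_1+r$ and $r_2$, consider the functions
\[
g_1=\langle\xi_1,s_1\rangle,\qquad g=\langle\xi_1,s_1\rangle+\langle\eta,t\rangle,\qquad g_2=\langle\xi_2,s_2\rangle.
\]
We write $\pi$ for each projection to $V$. The bundle maps $b(\xi_1)=(\xi_1,0)$ and $a(\xi_2)=(B_1^T\xi_2,B^T\xi_2)$ satisfy $g\circ b=g_1$ and $g\circ a=g_2$. The locus $N$ is the intersection of the critical locus of $g_2$ with
\[
N'=\pi^{-1}(F)\cap\{B^T\xi_2=0\}.
\]
By (V2) and Lemma \ref{lem:local}, up to a shift and a locally constant unit, the dual of $\res$ is the natural map
\begin{align}\label{eq:dualres}
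\pi_*\Gamma_{N'}\Phi_{g_2}\to\pi_*\Gamma_{\pi^{-1}(F)}\Phi_{g_2}\cong\Gamma_FR_V.
\end{align}
Up to the same shift, the virtual pullback is the restriction to $F$ of the map
\begin{align}\label{eq:thom}
\Gamma_{Z(s_1)}R_V[-2r]\to\Gamma_FR_V
\end{align}
given by the pullback along $t$ of the Thom class of $\setC^r$.

We have a Gysin map $b_*\Phi_{g_1}[-2r]\to\Phi_g$ and a pullback map $a^*\Phi_g\to\Phi_{g_2}$. Since $\Phi_g$ is supported over $F$, they give
\begin{align}\label{eq:composite}
\pi_*\Phi_{g_1}[-2r]\to\pi_*\Phi_g\to\pi_*\Gamma_{\pi^{-1}(F)}\Phi_{g_2}.
\end{align}
We claim that Lemma \ref{lem:local} identifies \eqref{eq:composite} with \eqref{eq:thom}, up to sign. The second arrow becomes the identity of $\Gamma_FR_V$, because $a$ is a map over $V$. The first arrow becomes the map
\[
\Gamma_{Z(s_1)}R_V[-2r]\to\pi_*\Gamma_{\{\re g\le0\}}R
\]
given by the cup product with the class of $\{\eta=0\}$. The map \eqref{eq:thom}, followed by the isomorphism of Lemma \ref{lem:local}, is given in the same way by the class of $\{t=0\}$. Put $D=\{\re\langle\eta,t\rangle\le0\}\subset\setC^r\times\setC^r$. Over $Z(s_1)$, the preimage of $D$ lies in $\{\re g\le0\}$. It is therefore enough to compare the two classes in $\mH^{2r}_D(\setC^r\times\setC^r;R)$. The complement of $D$ retracts onto the punctured real subspace $\{\eta=\bar t\}\setminus0$. Both $\{\eta=0\}$ and $\{t=0\}$ are transverse to that subspace, so their classes agree up to sign. This proves the claim.

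The map $a^*b_*\Phi_{g_1}[-2r]\to a^*\Phi_g$ has target supported over $F$. Hence it factors through the restriction of its source to $\pi^{-1}(F)$, which is supported on $N'$. It follows that \eqref{eq:composite} factors through \eqref{eq:dualres}. Restricting to $F$ proves the proposition.
\end{proof}

\subsection{Constant term maps}

Let $\alpha$ be a proper type on an admissible stack $\bs{\fY}$, and let $p\colon\fY\to\fB$ contract $\alpha$. Fix a constructible complex $\cK$ on $\fB$, and denote all of its pullbacks by $\cK$. The \emph{constant term map} is
\[
\ct_\alpha\colon\mH^*_c(\fY;\cK)\xrightarrow{\ev^*}\mH_c^*(\fF_\alpha;\cK)=\mH^*_c(\fY_\alpha;\gr_!R\otimes\cK)\xrightarrow{\tr_{\gr}}\mH_c^{*-2e_\alpha}(\fY_\alpha;\cK).
\]
For an open substack $\Omega$ of $\wY$ or of $\wY_\alpha$, we abbreviate
\[
\cH(\Omega)=\mH^*_c(\Omega;\varphi\otimes\cK).
\]
We omit shifts from the notation, and identify $\cH(\wY)$ with $\mH^*_c(\fY;\cK)$ by \eqref{eq:dimred}.

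\begin{thm}\label{thm:ct}
Assume that the weights of $\alpha$ are invertible in $R$. Then there is an isomorphism $\gr_!\ev^*\varphi\cong\varphi[-d_\alpha]$ on $\wY_\alpha$ for which $\ct_\alpha$ equals the composite
\[
\cH(\wY)\xrightarrow{\ev^*}\mH^*_c(\fN_\alpha;\ev^*\varphi\otimes\cK)\cong\cH(\wY_\alpha).
\]
\end{thm}

\begin{proof}
By \eqref{eq:N}, the locus $\fN$ of the correspondence $(\gr,\ev)$ is $\fN_\alpha$. Combining $\res$ with Theorem \ref{thm:hyp} and with \eqref{eq:dimred} for $\bs{\fY}_\alpha$, we get a map
\[
\theta\colon\gr_!R_{\fF_\alpha}[2e_\alpha]\to\pi_!\gr_!\ev^*\varphi[2e_\alpha-\vdim\bs{\fY}]\cong\cL.
\]
It suffices to find an isomorphism $\varepsilon\colon\cL\to R$ with $\tr_{\gr}=\varepsilon\circ\theta$, and to trivialize $\cL$ by it.

Over a connected quasi-compact open substack of $\fY_\alpha$, Proposition \ref{prop:factor} applies by \eqref{eq:quot}. It gives a morphism $\varepsilon$ with $\tr_{\gr}=\varepsilon\circ\theta$. We show below that $\tr_{\gr}\otimes k\neq0$ on this substack, for the residue field $k$ of every prime ideal of $R$. Then $\varepsilon\otimes k\ne0$ for every $k$, so $\varepsilon$ is invertible. The case $k=\setQ$ also shows that $\varepsilon$ is unique. These isomorphisms therefore glue.

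For the nonvanishing, take a point $z\in M^\lambda$ as in \eqref{eq:quot}, and base change along the corresponding map $B\Gm\to\fY_\alpha$. The trace becomes the virtual class of the fibre of $\gr$. This fibre has the smooth cover $[\bs{M}^{\lambda,+}_z/\Gm]$, where $\bs{M}^{\lambda,+}_z$ is affine, quasi-smooth, and contracted to $z$ by $\Gm$. Choose minimal homogeneous generators and relations. They present $\bs{M}^{\lambda,+}_z$ as the derived zero locus of an equivariant polynomial map $W\to W'$, where $W'$ is the positive part of $\mH^1(\TT_{\bs{\fY}}|_z)$. The virtual class pushes forward to the Euler class of $W'$ in $\mH^*_{\Gm}(W;k)=k[u]$. This is a power of $u$ times a product of weights of $\alpha$, and so it is nonzero.
\end{proof}

The following consequence is immediate.

\begin{cor}\label{cor:support}
In the situation of Theorem \ref{thm:ct}, let $\Omega\subset\wY$ and $\Omega'\subset\wY_\alpha$ be open substacks with $\gr(\ev^{-1}(\Omega))\subset\Omega'$. Then $\ct_\alpha$ maps the image of $\cH(\Omega)$ into the image of $\cH(\Omega')$.
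\end{cor}

\section{Dimensional reduction for semistable loci}\label{sec:main}

\begin{dfn}\label{dfn:datum}
A \emph{stability datum} on an admissible stack $\bs{\fY}$ is a family of proper types, indexed by a well-ordered set $(A,\prec)$, with the following properties.
\begin{itemize}
\item[(i)] Each quasi-compact open substack of $\fY$ meets $\ev(\fF_\alpha)$ for only finitely many $\alpha\in A$.
\item[(ii)] Suppose that $x\in\wY$ has a filtration of a type in $A$, and let $\alpha$ be the largest such type. Then $x$ has exactly one filtration $f$ of type $\alpha$, and the point $\tau(\gr f)\in\wY$ has no filtration of a type $\beta\succ\alpha$.
\end{itemize}
\end{dfn}

This is a set-theoretic form of a $\Theta$-stratification \cite{HL1}. Note that (ii) concerns $\wY$, and not $\fY$.

Let $\wY^{\sst}$, $\wY_{\prec\alpha}$ and $\wY_{\preceq\alpha}$ be the complements of the union of the $\ev(\fN_\beta)$, taken over all $\beta$, over $\beta\succeq\alpha$, and over $\beta\succ\alpha$ respectively. They are open by (i). Put
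\[
\fZ_\alpha=\tau^{-1}(\wY_{\preceq\alpha})\subset\wY_\alpha,\qquad \fS_\alpha=\ev^{-1}(\wY_{\preceq\alpha})\subset\fN_\alpha.
\]
We have $\gr^{-1}(\fZ_\alpha)\subset\fS_\alpha$ because $\wY_{\preceq\alpha}$ is open, and equality holds by (ii). The map $\ev\colon\fS_\alpha\to\wY_{\preceq\alpha}$ is proper and representable, and its fibres have at most one point. For the purposes of sheaf theory it is therefore the inclusion of the closed complement of $\wY_{\prec\alpha}$.

From now on, assume that the weights of every $\alpha\in A$ are invertible in $R$, and that $p\colon\fY\to\fB$ contracts every $\alpha\in A$. Let $\cK$ be a constructible complex on $\fB$.

\begin{lem}\label{lem:stratum}
For every $\alpha\in A$, restriction to $\fS_\alpha$ and the isomorphism of Theorem \ref{thm:ct} give a short exact sequence
\[
0\to\cH(\wY_{\prec\alpha})\to\cH(\wY_{\preceq\alpha})\to\cH(\fZ_\alpha)\to0.
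\]
\end{lem}

\begin{proof}
These maps belong to a long exact sequence. It suffices to show that
\[
\mH^*_c(\fS_\alpha;\ev^!\varphi\otimes\cK)\to\mH^*_c(\fS_\alpha;\ev^*\varphi\otimes\cK)
\]
is surjective, as this map factors through $\cH(\wY_{\preceq\alpha})$. Let $j\colon\wY_{\prec\alpha}\to\wY_{\preceq\alpha}$ be the inclusion. We have a distinguished triangle on $\fZ_\alpha$
\[
\gr_!\ev^!\varphi\to\gr_!\ev^*\varphi\xrightarrow{\ \delta\ }C,\qquad C=\gr_!\ev^!j_!j^*\varphi[1].
\]
We must show that $\delta$ induces zero on $\mH^*_c(\fZ;-\otimes\cK)$, for each connected quasi-compact open $\fZ\subset\fZ_\alpha$.

By \eqref{eq:quot}, $\fZ$ is open in a stack $[\widetilde{M}^\lambda/L_\lambda]$. We have $\gr_!\cong\sigma^!$ over it. Indeed, this is the usual contraction principle for $[\widetilde{M}^{\lambda,+}/L_\lambda]$, combined with the fact that $P_\lambda/L_\lambda$ is an affine space. Hence
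\begin{align}\label{eq:C}
C\cong\tau^!j_!j^*\varphi[1].
\end{align}
If $\lambda$ is trivial, then $\tau$ is an open immersion and $C=0$. Otherwise let $H\cong\Gm$ be the image of $\lambda$. Replacing $L_\lambda$ by $L_\lambda/H$ gives an $H$-gerbe $\rho\colon\fZ\to\overline{\fZ}$. As $p$ contracts $\alpha$, the map $\fZ\to\fB$ factors through $\rho$. By the projection formula, it is enough to prove that $\rho_!(\delta)=0$.

The source of $\delta$ is a shifted perverse sheaf. By Lemma \ref{lem:norm}, it remains to show that, locally on $\overline{\fZ}$, a power of the generator $u\in\mH^2(BH)$ kills $C$.

Let $z\in\fZ$ and $x=\tau(z)$. By the slice theorem \cite[Theorem 1.1]{AHR}, there is a smooth affine morphism $([U/H],w)\to(\wY_{\preceq\alpha},x)$, where $U$ is affine, $w$ is fixed, and the preimage of the residual gerbe of $x$ is $BH$. Thus $T_wU$ is the Zariski tangent space of $\wY$ at $x$. Its weights occur in $\mH^0(\TT_{\bs{\fY}})$ or in $\mH^1(\TT_{\bs{\fY}})^\vee$, so its nonzero $H$-weights are invertible in $R$.

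Shrink $U$ so that there is an unramified equivariant map $U\to T_wU$, and so that the smooth morphism $U^H\times BH\to\Grad(\wY)$ lands in $\fZ$. Then $U^H\to\overline{\fZ}$ is a smooth chart which trivializes $\rho$. The preimage $U^\circ\subset U$ of $\wY_{\prec\alpha}$ contains no fixed point, because $\tau(\fZ)\subset\ev(\fS_\alpha)$. Hence the stabilizer of each point of $U^\circ$ is finite, of order dividing a nonzero weight of $T_wU$.

It follows that $\mH^*([U^\circ/H];R)$ is bounded, so $u^n$ vanishes in it for some $n$. Thus $u^n$ acts as zero on the pullback of $j^*\varphi$ to $[U^\circ/H]$. By \eqref{eq:C} and smooth base change, it acts as zero on the pullback of $C$ to $U^H\times BH$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $A$ be a stability datum on an admissible stack $\bs{\fY}$, and let $R$ and $\cK$ be as above.
\begin{itemize}
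\item[(i)] Extension by zero embeds $\cH(\wY_{\prec\alpha})$ and $\cH(\wY_{\preceq\alpha})$ in $\mH^*_c(\fY;\cK)$, and embeds $\cH(\fZ_\alpha)$ in $\mH^*_c(\fY_\alpha;\cK)$. The map $\ct_\alpha$ induces an isomorphism
\[
\cH(\wY_{\preceq\alpha})/\cH(\wY_{\prec\alpha})\cong\cH(\fZ_\alpha).
\]
\item[(ii)] The following sequence is exact for every $i$:
\begin{multline*}
0\to \mH^{i}_c(\wY^{\sst};\varphi\otimes\cK)\to \mH_c^{i+\vdim\bs{\fY}}(\fY;\cK)\\
\xrightarrow{(\ct_\alpha)}\bigoplus_{\alpha\in A}\mH_c^{i+\vdim\bs{\fY}-2e_\alpha}(\fY_\alpha;\cK).
\end{multline*}
\end{itemize}
\end{thm}

\begin{proof}
The stack $\wY_{\prec\alpha}$ is the increasing union of $\wY^{\sst}$ and of the $\wY_{\preceq\beta}$ with $\beta\prec\alpha$. Likewise $\wY$ is the union of all of these. Since $\cH$ takes increasing unions to colimits, Lemma \ref{lem:stratum} and transfinite induction show that $\cH(\wY^{\sst})$, $\cH(\wY_{\prec\alpha})$ and $\cH(\wY_{\preceq\alpha})$ embed in $\cH(\wY)$.

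Next we show that $\fZ_\alpha$ is the semistable locus of a stability datum on $\bs{\fY}_\alpha$. For $\beta\succ\alpha$, take the part of $\Grad(\bs{\fF}_\beta)\subset\Filt(\Grad\bs{\fY})$ lying over $\bs{\fY}_\alpha$. The filtrations of this type of a point $z\in\wY_\alpha$ are the $\Gm$-invariant filtrations of $\tau(z)$ of type $\beta$. Fixed loci are closed, so these types are proper and satisfy Definition \ref{dfn:datum}(i). The filtration of $\tau(z)$ of largest type is unique, and hence invariant. This gives Definition \ref{dfn:datum}(ii), and shows that the semistable locus is $\fZ_\alpha$. The conditions on the weights and on $p$ are inherited. By the first paragraph, $\cH(\fZ_\alpha)$ embeds in $\cH(\wY_\alpha)$.

By Theorem \ref{thm:ct}, the restriction of $\ct_\alpha$ to $\cH(\wY_{\preceq\alpha})$ is the surjection of Lemma \ref{lem:stratum} followed by this embedding. This proves (i).

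For (ii), the map $(\ct_\alpha)$ lands in the direct sum by Definition \ref{dfn:datum}(i), and it kills $\cH(\wY^{\sst})$ by (i). Suppose that $a\in\cH(\wY)$ does not lie in $\cH(\wY^{\sst})$. Let $\alpha$ be minimal with $a\in\cH(\wY_{\preceq\alpha})$. Then $a\notin\cH(\wY_{\prec\alpha})$, so $\ct_\alpha(a)\neq0$ by (i).
\end{proof}

\begin{rem}\label{rem:sharp}
The following hypotheses are needed even for smooth $\fY$, where $\wY=\fY$ and $\varphi$ is a shifted constant sheaf. In each example the first map of Theorem \ref{thm:main}(ii) fails to be injective.
\begin{itemize}
\item \emph{The weights must be invertible.} Let $\Gm$ act on $\setA^1$ with prime weight $\ell$, let the origin be unstable, and take $R=\setZ$ and $\cK=\mathbb{F}_\ell$. Then $\mH^*_c([\setA^1/\Gm];\cK)$ lies in even degrees, while $\mH^*_c(B\mu_\ell;\cK)$ does not.
\item \emph{The complex $\cK$ cannot be arbitrary.} Take weight one and $\cK=j_*\setQ$, where $j$ is the inclusion of the open point. Then $\mH^*_c(\fY;\cK)=0$, while $\mH^*_c(\fY^{\sst};\cK)=\setQ$.
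\item \emph{Definition \ref{dfn:datum}(ii) is needed.} Let $\Gm$ act on $\setA^2$ with weights $1$ and $-1$, and take the two types whose images are the axes. The complement is $\Gm$, which has $\mH^1_c\ne0$, while $\mH^*_c([\setA^2/\Gm])$ lies in even degrees.
\end{itemize}
\end{rem}

\section{Applications}\label{sec:app}

\subsection{Cohomological Donaldson--Thomas theory for local surfaces}

Let $S$ be a connected smooth projective surface with an ample divisor $L$, and put $X=\Tot_S(\omega_S)$. The Hilbert polynomial $P_E$ of a compactly supported sheaf $E$ on $X$ is that of its direct image on $S$. Let $\bs{\fM}_S(Q)$ and $\bs{\fM}_X(Q)$ be the derived stacks of sheaves with Hilbert polynomial $Q$. By \cite[Theorem 5.1]{Kin1} we have $\bs{\fM}_X(Q)\simeq\bfT^*[-1]\bs{\fM}_S(Q)$ as $-1$-shifted symplectic stacks. We use the canonical orientation.

The stack $\bs{\fM}_S(Q)$ is admissible. Indeed, over a quasi-compact open substack, the space of frames of $\mH^0(E(m))$ and $\mH^0(E(m'))$ is quasi-affine for $m'\gg m\gg0$, by the construction of Quot schemes.

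Fix the Hilbert polynomial $P$ of a nonzero sheaf, and let $d$ be its degree. All polynomials below are integer-valued of degree at most $d$, and all sheaves have dimension at most $d$. The symbol $<$ compares polynomials at $m\gg0$. Let $r(Q)$ be the coefficient of $m^d$ in $Q$, and put
\[
h(Q)=r(P)Q-r(Q)P.
\]
A sheaf $E\in\fM_X(P)$ is Gieseker semistable if and only if $h(P_{E'})\le0$ for all $E'\subset E$. When $d=2$, let $h_1(Q)$ be the coefficient of $m$ in $h(Q)$.

We define a second translation invariant total order. We write $Q\prec Q'$ if either $h(Q)<h(Q')$, or $h(Q)=h(Q')$ and $r(Q)>r(Q')$.

\begin{lem}\label{lem:T}
\begin{itemize}
\item[(i)] Every compactly supported sheaf $E$ on $X$ has a unique subsheaf $T(E)$ whose Hilbert polynomial $t(E)$ is maximal for $\prec$. Moreover $t(E\oplus E')=t(E)+t(E')$.
\item[(ii)] If $d=2$, there is a constant $\kappa\geq0$ such that every $F$ with $T(F)=0$ and $r(P_F)\le r(P)$ satisfies
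\[
P_F(0)\le\kappa\bigl(r(P_F)+h_1(P_F)^2\bigr).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $T\subset E$ be the step of the Harder--Narasimhan filtration which comprises the largest subsheaf of dimension less than $d$ and the semistable factors with $h>0$. Nonzero quotients of $T$ have polynomial $\succ0$, and nonzero subsheaves of $E/T$ have polynomial $\prec0$. For $E''\subset E$ we have
\[
P_{E''}=P_T-P_{T/(T\cap E'')}+P_{E''/(T\cap E'')}\preceq P_T,
\]
with equality only if $E''=T$. The formation of $T$ commutes with direct sums.

(ii) We use the slope estimate of Nitsure \cite{Nit}. Let $\mu$ be the slope determined by $P$. The direct image of $F\neq0$ on $S$ is torsion-free, say with Harder--Narasimhan slopes $\mu_1>\dots>\mu_l$. If $\mu_j-\mu_{j+1}>K_S\cdot L$, then the $j$-th step is preserved by the Higgs field, so it has slope at most $\mu$. Apply this to the first such $j$, or to $j=l$ if there is none. We find that $\mu_1$ is bounded above in terms of $(S,L,P)$. The degree of $F$ is determined by its rank and by $h_1(P_F)$, so $|\mu_j|\le\kappa'(1+|h_1(P_F)|)$ for a constant $\kappa'$.

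By Riemann--Roch, the Bogomolov inequality and the Hodge index theorem, a slope semistable sheaf of bounded rank and slope $\mu_j$ has $\chi\le\kappa''(1+\mu_j^2)$. Summing over $j$ gives the claim.
\end{proof}

Fix any $\kappa$ as in the lemma. Let
\begin{align}\label{eq:A}
A=\left\{Q\ \middle|\ \begin{array}{l}0<Q<P,\quad h(Q)>0,\\ (P-Q)(0)\le\kappa\bigl(r(P-Q)+h_1(Q)^2\bigr)\ \text{ if } d=2\end{array}\right\}.
\end{align}

\begin{lem}\label{lem:A}
\begin{itemize}
\item[(i)] The set $A$ is well-ordered by $\prec$.
\item[(ii)] Let $Q'\in A\cup\{P\}$, let $T(F)=0$, and put $Q=Q'-P_F$. If $Q\ge0$ and $Q\succ0$, then $Q\in A$.
\item[(iii)] Fix $Q'$ and a bounded family of sheaves on $S$. There are only finitely many $Q\in A$ for which $Q'-Q$ is the Hilbert polynomial of a quotient of a member of the family.
\end{itemize}
\end{lem}

\begin{proof}
(i) The coefficients of $h(Q)$ lie in a discrete set, and $r(Q)$ takes finitely many values. If $d\le1$, then $h(Q)$ is a positive constant. If $d=2$, then $h_1(Q)\ge0$, and for a fixed value of $h_1(Q)$ the last condition in \eqref{eq:A} bounds $Q(0)$ from below.

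(ii) The assumptions give $h(Q)>0$ and $0<Q<P$. If $d=2$, then $h_1(Q)$ is the sum of the nonnegative numbers $h_1(Q')$ and $-h_1(P_F)$. Now add the inequality in \eqref{eq:A} for $Q'$, which is trivial for $Q'=P$, to that of Lemma \ref{lem:T}(ii).

(iii) The sheaves in question are quotients of a fixed $\cO_S(-m)^{\oplus n}$. So they are iterated extensions of $n$ sheaves $\cO_Z(-m)$, for closed subschemes $Z\subset S$. If $Z\neq S$ has divisorial part $D$, then $\chi(\cO_Z)\ge\chi(\cO_D)$. Effective divisors of bounded degree form a bounded family. Hence the linear coefficient of $Q'-Q$ is bounded below, and its constant term is bounded below once the linear coefficient is bounded above. The conditions in \eqref{eq:A} give the upper bounds, first for the linear coefficient and then for the constant term.
\end{proof}

A \emph{chain} of length $k\ge0$ is a sequence $\uQ=(Q_1<\dots<Q_k)$ in $A$. Put $Q_0=0$, $Q_{k+1}=P$, and
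\[
\bs{\fY}_{\uQ}=\prod_{i=0}^k\bs{\fM}_S(Q_{i+1}-Q_i).
\]
Each $Q\in A$ with $Q_i<Q<Q_{i+1}$ defines a type on $\bs{\fY}_{\uQ}$. Its filtrations consist of a subsheaf of the $i$-th sheaf with Hilbert polynomial $Q-Q_i$, placed in weight one, everything else having weight zero. Its stack of graded points is $\bs{\fY}_{\uQ\cup Q}$. The type is proper because Quot schemes are proper. Its weights are $\pm1$, so we may take $R=\setZ$.

Let $\fM_S(P)\to B$ be a morphism to an algebraic space, for instance to a point, and let $\cK$ be a constructible complex of abelian groups on $B$. Pull it back to $\fY_{\uQ}$ along the direct sum map, and define
\[
C^k=\bigoplus_{\uQ\text{ of length }k}\mH^*_c(\fY_{\uQ};\cK),\qquad
\partial=\sum_{i=0}^k(-1)^i\sum_{Q_i<Q<Q_{i+1}}\ct_Q.
\]
By Lemma \ref{lem:A}(iii), only finitely many terms of $\partial$ are nonzero on a given class. Inserting two polynomials in either order gives the same map, by base change and the functoriality of virtual pullbacks. This is the associativity of the Hall product \cite{KV, PS}. Hence $\partial^2=0$.

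\begin{thm}\label{thm:surface}
The sequence
\[
0\to\mH^*_c(\fM_X^{\sst}(P);\varphi\otimes\cK)\to C^0\xrightarrow{\partial}C^1\xrightarrow{\partial}C^2\to\cdots
\]
is exact. The first map raises degrees by $\vdim\bs{\fM}_S(P)$.
\end{thm}

\begin{proof}
A point of $\wY_{\uQ}$ is a tuple $(E_0,\dots,E_k)$ of sheaves on $X$. With maxima taken for $\prec$, put
\[
w(E_0,\dots,E_k)=\max_{0\le i\le k}\bigl(Q_i+t(E_i)\bigr),\qquad w_0(\uQ)=\max_{0\le i\le k}Q_i.
\]
Then $w\succeq w_0(\uQ)\succeq0$. Since $Q_i+t(E_i)=Q_{i+1}-P_{E_i/T(E_i)}$, Lemma \ref{lem:A}(ii) shows that $w$ takes values in $A\cup\{0\}$. We have $w=0$ if and only if $k=0$ and $E_0$ is semistable.

\emph{Step 1. The types $Q\in A$ with $Q\succ w_0(\uQ)$ form a stability datum on $\bs{\fY}_{\uQ}$.}
They are well-ordered and locally finite by Lemma \ref{lem:A}. A point has a filtration of one of these types exactly when $w\succ w_0(\uQ)$, and the largest type is then $w$. The index $i$ with $Q_i<w<Q_{i+1}$ is unique, and the only filtration of type $w$ is $T(E_i)\subset E_i$. Replacing $E_i$ by $T(E_i)\oplus E_i/T(E_i)$ does not change $w$. This proves the assertion.

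For this datum we have $(\wY_{\uQ})_{\preceq Q}=\{w\preceq Q\}$. We also have
\begin{align}\label{eq:centre}
\fZ_Q=\{w\preceq Q\}\subset\wY_{\uQ\cup Q}.
\end{align}
To see this, let $E'$ and $E''$ be the two sheaves adjacent to $Q$. We always have $t(E')\succeq P_{E'}$ and $t(E'')\succeq0$. So both sides of \eqref{eq:centre} require $T(E')=E'$ and $T(E'')=0$, and they impose the same conditions on the other sheaves.

\emph{Step 2. A filtration of $C^\bullet$.}
For $Q\in A\cup\{0\}$, let $W_QC^k$ be the sum of the groups $\cH(\{w\preceq Q\}\subset\wY_{\uQ})$ over the chains of length $k$. By Theorem \ref{thm:main} these are subgroups of $C^k$, and they exhaust it.

Suppose that $E_i$ is replaced by the pair $(E',E_i/E')$, for a subsheaf $E'$. The two new terms in the definition of $w$ are both of the form $Q_i+P_{E''}$ with $E''\subset E_i$. So $w$ does not increase. By Corollary \ref{cor:support}, each $W_QC^\bullet$ is a subcomplex. The complex $W_0C^\bullet$ is $\cH(\fM_X^{\sst}(P))$, placed in degree zero.

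\emph{Step 3. The quotient $W_QC^\bullet/W_{\prec Q}C^\bullet$ is acyclic for $Q\in A$.}
Only the chains with $w_0(\uQ)\preceq Q$ contribute. Those which contain $Q$ span a subcomplex. Inserting $Q$ is a bijection from the remaining chains to these. For a chain $\uQ$ not containing $Q$, the only component of $\partial$ which lands in the subcomplex is
\[
\pm\ct_Q\colon\cH\bigl((\wY_{\uQ})_{\preceq Q}\bigr)/\cH\bigl((\wY_{\uQ})_{\prec Q}\bigr)\to\cH\bigl(\{w\preceq Q\}\subset\wY_{\uQ\cup Q}\bigr).
\]
This map is bijective by Theorem \ref{thm:main}(i) and \eqref{eq:centre}. So the quotient is a shift of the cone of an isomorphism.

Since $A$ is well-ordered, transfinite induction shows that $W_0C^\bullet\to C^\bullet$ is a quasi-isomorphism.
\end{proof}

With rational coefficients, the transpose of $\ct_Q$ is the Hall product $\star$ of \cite{KV}. Put $\mathbf{H}_Q=\mH^{\mathrm{BM}}_*(\fM_S(Q);\setQ)$, with the topology of the inverse limit over quasi-compact open substacks.

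\begin{cor}\label{cor:KV}
For every polarized smooth projective surface there is an isomorphism
\[
\mH^*(\fM_X^{\sst}(P);\varphi_{\setQ})\cong\mathbf{H}_P\Big/\ \overline{\sum_{h(Q)>0}\mathbf{H}_Q\star\mathbf{H}_{P-Q}},
\]
which matches cohomological degree $i$ with homological degree $\vdim\bs{\fM}_S(P)-i$.
\end{cor}

\begin{proof}
If $h(Q)>0$, then $\ct_Q$ kills $\cH(\fM_X^{\sst}(P))$, by Corollary \ref{cor:support} with $\Omega'=\emptyset$. By Theorem \ref{thm:surface}, this group is therefore the common kernel of all these maps. Now dualize, using the self-duality of $\varphi$ and the K\"unneth formula.
\end{proof}

\subsection{Geometric invariant theory}

Let $\bs{\fY}=[\bs{M}/G]$, where $\bs{M}$ is affine and quasi-smooth and $G$ is connected and reductive. Then $\wY=[\widetilde{M}/G]$, and $\widetilde{M}$ is affine. Given a character $\theta$ of $G$, call $x\in\widetilde{M}$ unstable if $\lim_{t\to0}\lambda(t)x$ exists for some cocharacter with $\langle\theta,\lambda\rangle>0$.

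\begin{cor}\label{cor:GIT}
With rational coefficients,
\[
\mH^{*-\vdim\bs{\fY}}_c([\widetilde{M}^{\sst}/G];\varphi)=\bigcap_{\langle\theta,\lambda\rangle>0}\ker\Bigl(\ct_\lambda\colon\mH^*_c(\fY)\to\mH^{*-2e_\lambda}_c([M^\lambda/L_\lambda])\Bigr).
\]
\end{cor}

\begin{proof}
Every cocharacter gives a proper type. Fix an invariant integral norm on cocharacters. By \cite{Kem}, an unstable point has a primitive cocharacter maximizing $\langle\theta,\lambda\rangle/\|\lambda\|$, which is unique up to conjugation by $P_\lambda$. The limit point has the same optimal cocharacter, and only finitely many conjugacy classes occur \cite{Hos}. Order these classes by $\langle\theta,\lambda\rangle/\|\lambda\|$, breaking ties arbitrarily. They form a stability datum, so Theorem \ref{thm:main} applies. The remaining $\ct_\lambda$ kill the left hand side by Corollary \ref{cor:support}.
\end{proof}

\begin{ex}
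Let $f$ be a form of degree $k\ge2$ defining a smooth hypersurface $V\subset\mathbb{P}^{n-1}$, and take $\bs{\fY}=[\bs{Z}(f)/\Gm]$. Choose $\theta$ so that the contraction to the origin is destabilizing. Then every point of $\fY$ is unstable. On the other hand $\wY^{\sst}$ is a thickening of $B\mu_k$, and its DT cohomology is the monodromy invariant part of the vanishing cohomology of $f$.

We have $\mH^*_c(\fY)=\mH^*(V)\oplus\mH^*_c(B\Gm)$. The constant term map is injective on the second summand, and it pairs the first with the powers of the hyperplane class. Its kernel is $\mH^{n-2}_{\mathrm{prim}}(V)$. So in this case Corollary \ref{cor:GIT} is the classical identification of the invariant vanishing cohomology of $f$ with the primitive cohomology of $V$.
\end{ex}

\appendix

\section{Remarks on affine charts and gerbes}\label{app}

\subsection{Highly connected charts}

The following lemma combines the approximation of Totaro \cite{Tot} with the device of Jouanolou \cite{Jou}.

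\begin{lem}\label{lem:approx}
In the situation of Proposition \ref{prop:factor}, assume that the three stacks are connected. For every $n$ there is a commutative diagram
\[
\xymatrix{
\bs{Y}_1\ar[d]&\bs{F}\ar[l]\ar[r]\ar[d]^h&\bs{Y}_2\ar[d]\\
\bs{\fY}_1&\bs{\fF}\ar[l]_q\ar[r]^f&\bs{\fY}_2
}
\]
with smooth vertical arrows and the following properties.
\begin{itemize}
\item[(i)] The map $h$ is a composite of fibre bundles with $n$-connected fibres.
\item[(ii)] $\bs{Y}_i=\bs{Z}(s_i)$, where $s_i\colon U_i\to\setC^{r_i}$ and $U_i$ is affine open in an affine space.
\item[(iii)] $\bs{F}=\bs{Z}(s_1,t)$, where $t\colon V\to\setC^r$ and $V\subset U_1\times U_2\times\setA^l$ is affine open. The map to $\bs{Y}_1$ is the projection. The map to $\bs{Y}_2$ is given by the projection $V\to U_2$ and an identity $s_2=B_1s_1+Bt$.
\end{itemize}
\end{lem}

\begin{proof}
Consider a quotient $[\bs{M}/G]$ with $M$ quasi-affine and $G\subset\mathrm{GL}_k$. The variety $W$ of injections $\setC^k\to\setC^{k'}$ is $n$-connected for large $k'$. The quotient $(M\times W)/G$ is quasi-affine over the homogeneous space $W/G$, so it is quasi-projective. By \cite{Jou} it has an affine space bundle with affine total space. This bundle lifts to a smooth morphism onto $(\bs{M}\times W)/G$, because the obstructions along the Postnikov tower lie in higher coherent cohomology of an affine scheme.

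In this way we obtain affine covers $\bs{Y}_i\to\bs{\fY}_i$ and $\bs{F}_0\to\bs{\fF}$ as in (i). After replacing $\bs{Y}_i$ by the total space of a suitable vector bundle, we may assume that the class of $\LL_{\bs{Y}_i}$ in $K_0(Y_i)$ is a multiple of $[\cO]$. The stack
\[
\bs{F}_0\times_{\bs{\fY}_1\times\bs{\fY}_2}(\bs{Y}_1\times\bs{Y}_2)
\]
is affine, because the $\bs{\fY}_i$ have affine diagonal. Let $\bs{F}$ be a vector bundle over it, chosen so that $[\LL_{\bs{F}}]$ is also a multiple of $[\cO]$. Then (i) holds, and $\bs{F}\to\bs{Y}_1$ is quasi-smooth.

A quasi-smooth closed immersion of affine derived schemes with free conormal module is a derived zero locus in an affine open neighbourhood. To see this, lift a basis of the conormal module and apply Nakayama's lemma. Embed $\bs{Y}_i$ in an affine space. The conormal module is stably free, so it becomes free after enlarging the affine space. This gives (ii). The same argument for a closed immersion $\bs{F}\to\bs{Y}_1\times U_2\times\setA^l$ gives $t$. Finally, a lift of $\bs{F}\to U_2$ to $\bs{Y}_2$ is a nullhomotopy of $s_2$ in the Koszul complex of $(s_1,t)$. This is an identity $s_2=B_1s_1+Bt$.
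\end{proof}

\subsection{The norm map}

Let $\rho\colon\fZ\to\overline{\fZ}$ be a $\Gm$-gerbe between stacks of finite type, and let $u\in\mH^2(B\Gm)$ be the generator.

\begin{lem}\label{lem:norm}
Let $C$ be a bounded constructible complex on $\fZ$. Assume that $\overline{\fZ}$ is covered by smooth charts $T$ over which the gerbe is $T\times B\Gm$, and on which $u^n\colon C\to C[2n]$ is zero for some $n$. If $\mathcal{P}$ is a shifted perverse sheaf, then $\rho_!$ sends every morphism $\mathcal{P}\to C$ to zero.
\end{lem}

\begin{proof}
We may assume that $\mathcal{P}$ is perverse. The diagonal $\Delta\colon\fZ\to\fZ\times_{\overline{\fZ}}\fZ$ is a $\Gm$-torsor. The lowest cohomology sheaf of $\Delta_!R$ is the constant sheaf in degree one, which gives a map $\epsilon\colon R\to\Delta_!R[1]$. For a complex $E$ on $\fZ$ we obtain
\[
\rho^*\rho_!E=\mathrm{pr}_{2!}\mathrm{pr}_1^*E\to\mathrm{pr}_{2!}(\mathrm{pr}_1^*E\otimes\Delta_!R[1])=E[1].
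\]
Its adjoint is the norm map $\Nm_E\colon\rho_!E\to\rho_*E[1]$. It is natural in $E$ and commutes with smooth base change. So it suffices to show that $\Nm_{\mathcal{P}}$ is zero and that $\Nm_C$ is invertible.

As $\Gm$ is connected, $\mathcal{P}$ is locally pulled back from $\overline{\fZ}$. Hence $\rho^*\rho_!\mathcal{P}$ is locally $\mathcal{P}\otimes\mH^*_c(B\Gm)=\bigoplus_{i\ge1}\mathcal{P}[2i]$. It lies in perverse degrees at most $-2$, so it has no nonzero map to $\mathcal{P}[1]$. Thus $\Nm_{\mathcal{P}}=0$.

The invertibility of $\Nm_C$ is local, so let $\fZ=T\times B\Gm$, with its atlas $e\colon T\to\fZ$. We have $e_!R[1]\cong e_*R$, and this identifies $\epsilon$ with the unit of adjunction. For $E=e_!E'$, the source and the target of $\Nm_E$ are therefore both identified with $E'$, and $\Nm_E$ with the identity.

The cone of $u\colon C[-2]\to C$ is $e_!e^*C[1]$. So the norm map is invertible on the cone of $u^n$, which is an iterated extension of shifts of this complex. Since $u^n=0$, the complex $C$ is a direct summand of that cone.
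\end{proof}

\end{document}
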